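\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Critical integers and monomial square forms]{Critical integers and\\ representation by monomial square forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monomial square form is a sum of squares of distinct nonconstant squarefree monomials. Maubach asked whether the universality of such forms can be tested on a finite set of integers, as in the 15-Theorem. We show that it can for forms of degree at most four, but that in general almost every integer has to be tested: there is a unique minimal test set, and it contains all but $O_\epsilon(X^{2/3+\epsilon})$ of the integers up to $X$. For homogeneous forms the minimal test set is the complement of the sums of two squares, up to $O_\epsilon(X^{3/4+\epsilon})$ exceptions.
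\end{abstract}
\maketitle

\section{Introduction}
\noindent
A polynomial {\it represents} an integer if it takes that value at an integral point. A nonnegative polynomial is {\it universal} if it represents every positive integer. The first example goes back to the eighteenth century.
\begin{theorem*}[Lagrange, 1770]
The form $x^2+y^2+z^2+w^2$ is universal.
\end{theorem*}
\noindent
More than two hundred years later it was found that the universality of a quadratic form can be decided by a short, fixed list of tests; see \cite{Bhargava}.
\begin{theorem*}[Conway--Schneeberger]
A positive definite quadratic form with integral Gram matrix is universal as soon as it represents the positive integers up to $15$.
\end{theorem*}
\noindent
Bhargava found that the positive integers may be replaced here by any subset, with a suitable finite list of tests. Bhargava and Hanke \cite{BH} treated integer-valued forms, for which $15$ becomes $290$.

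Given a class of polynomials, we call a set $\cY$ of positive integers a {\it criterion set} if every member of the class that represents all elements of $\cY$ is universal. Finite criterion sets exist for sums of triangular numbers \cite{BK} and for diagonal forms of a fixed even degree \cite{Prakash}. They do not exist for nonnegative quadratic polynomials, by work of Bosma and Kane \cite{BK}, nor for positive definite forms of a fixed degree greater than two, by work of Kala and Prakash \cite{KP}. Both negative results concern classes in which the coefficients can be taken as large as one likes.

\medskip\noindent
In this paper all coefficients are equal to $1$. Following Maubach \cite{Maubach}, a {\it monomial square form} is a polynomial
$$
F=M_1^2+\cdots+M_k^2\qquad(k\geq 1),
$$
where the $M_i$ are distinct nonconstant squarefree monomials. An example is $x^2+y^2+z^2+(xt)^2$, which is universal and has degree four.

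Maubach showed that a form with four monomials is universal if and only if it represents $14$, $15$, $29$ and $9591$, assuming a conjecture about $x^2+4y^2+5z^2$. He also gave a conditional criterion set for five monomials in five variables. He then posed the following problem, and expected the answer to be negative \cite[Section 6]{Maubach}.
\begin{problem*}[Maubach]
Is there a finite criterion set for monomial square forms when the number of monomials is unbounded?
\end{problem*}
\noindent
We settle this problem and describe the criterion sets. We begin with a case in which finiteness does hold, however many monomials there are.

\begin{theorem}\label{quartic}
Every set $\cZ$ of positive integers has a finite subset $\cY$ with the following property: a monomial square form of degree at most four that represents all elements of $\cY$ represents all elements of $\cZ$.
\end{theorem}

\noindent
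With no bound on the degree, the behaviour is the opposite. Call a positive integer $n$ {\it critical} if some monomial square form represents every positive integer except $n$. Let $\cC$ be the set of critical integers. This terminology is taken from Kala, Kr\'asensk\'y and Romeo \cite{KKR}, who showed that the critical elements form the unique minimal criterion set for quadratic forms over a totally real field. Our main result is the following.

\begin{theorem}\label{main}
A set of positive integers is a criterion set for monomial square forms if and only if it contains $\cC$. For every $\epsilon>0$,
$$
\#\{n\leq X: n\notin\cC\}\ll_\epsilon X^{2/3+\epsilon}.
$$
In particular, every criterion set has density one, and none is finite.
\end{theorem}
\noindent
A form that misses only $n$ passes every test other than $n$. So the same failure occurs for other sets of integers.
\begin{corollary}
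Let $\cY\subseteq\cZ$ be sets of positive integers, and suppose that every monomial square form representing all of $\cY$ represents all of $\cZ$. Then $\cZ\setminus\cY$ has $O_\epsilon(X^{2/3+\epsilon})$ elements up to $X$. For example, a test for representing the primes must use almost every prime.
\end{corollary}

\noindent
For homogeneous forms we can count the integers that need no test asymptotically. Let $\cC_h$ be the set of $n$ such that some homogeneous monomial square form represents every positive integer except $n$.
\begin{theorem}\label{homog}
A set of positive integers is a criterion set for homogeneous monomial square forms if and only if it contains $\cC_h$. The only sum of two squares in $\cC_h$ is $2$. Of the integers up to $X$ that are not sums of two squares, all but $O_\epsilon(X^{3/4+\epsilon})$ lie in $\cC_h$.
\end{theorem}
\noindent
By Landau's theorem on sums of two squares, the number of $n\leq X$ outside $\cC_h$ is therefore asymptotic to $\kappa X/\sqrt{\log X}$, where $\kappa$ is the Landau--Ramanujan constant.

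Theorem \ref{quartic} is proved in Section \ref{secfour}. In Section \ref{seccross} we merge several forms into one without creating new small values. Section \ref{seccrit} reduces Theorems \ref{main} and \ref{homog} to a counting statement, which is proved in Section \ref{secproof}.

\section{Degree Four}\label{secfour}
\noindent
From now on, {\it form} means monomial square form. We identify a squarefree monomial with its set of variables, and call $M_1,\dots,M_k$ the {\it monomials} of $\sum M_i^2$. We write $V(F)$ for the set of values of $F$, including $0$.

Every form represents every square. Indeed, choose a monomial that is minimal under inclusion and put all variables outside it equal to $0$. Then all other monomials vanish.

We need the lemma on which Cauchy based the polygonal number theorem; see \cite{Nathanson}.
\begin{lemma*}[Cauchy]
Let $a$ and $b$ be odd positive integers with $b^2<4a$ and $3a<b^2+2b+4$. Then there are nonnegative integers $u_1,\dots,u_4$ with $\sum u_i=b$ and $\sum u_i^2=a$.
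\end{lemma*}
\noindent
We combine it with the identity that Liouville used in Waring's problem for fourth powers.

\begin{lemma}\label{clique}
For each integer $\lambda\geq 0$, the polynomial
$$
G_\lambda=\lambda\sum_{i=1}^{48}y_i^2+\sum_{1\leq i<j\leq 48}y_i^2y_j^2
$$
represents every sufficiently large integer $n\equiv 3\pmod 6$.
\end{lemma}
\begin{proof}
Write $n=3n'$ with $n'$ odd. For odd $b>0$, consider the interval
$$
I_b=\left[\tfrac{17}{3}b^2+2\lambda b,\ \tfrac{23}{4}b^2+2\lambda b\right).
$$
Since $17/3<23/4$, the intervals $I_b$ and $I_{b+2}$ overlap for large $b$. So if $n$ is large, then $n'\in I_b$ for some odd $b$. The integer $a=6b^2+2\lambda b-n'$ is odd and satisfies $b^2/4<a\leq b^2/3$. Choose $u_1,\dots,u_4$ by Cauchy's lemma.

If $u=w_1^2+\cdots+w_4^2$, then the twelve integers $w_i\pm w_j$ with $i<j$ satisfy
$$
\sum (w_i\pm w_j)^2=6u,\qquad \sum (w_i\pm w_j)^4=6u^2.
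$$
By Lagrange's theorem we may apply this to each of $u_1,\dots,u_4$. We obtain $48$ integers $y_i$ with $\sum y_i^2=6b$ and $\sum y_i^4=6a$. Hence
$$
G_\lambda(y)=6\lambda b+\tfrac12\left(36b^2-6a\right)=3n'.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
We may assume that $\cZ$ is nonempty. From each class modulo $6$ that meets $\cZ$, take the least element of $\cZ$. Let $\cY_0$ be the set of these elements, and put $B=\max\cY_0$. By Ramsey's theorem there is an $R$ such that every graph with at least $R$ vertices has an independent set of size $13$ or a clique of size $2B+48(2B^2+2)$.

We claim that there is an $N$, depending only on $\cZ$, with the following property. If $F$ has degree at most four, involves at least $R$ variables and represents $\cY_0$, then $F$ represents every $n\in\cZ$ with $n\geq N$.

Form a graph on the variables of $F$ by joining $u$ and $v$ when $uv$ is a monomial. Call $v$ {\it marked} if $v$ is itself a monomial.

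Suppose first that there is an independent set of size $13$. If four of its vertices are marked, then $F$ specializes to a sum of four squares. Otherwise it contains a set $I$ of ten unmarked vertices. Each of them occurs in $F$, and so has a neighbour, necessarily outside $I$.

If some vertex $u$ has four neighbours in $I$, put $u=1$, leave these four free, and put the remaining variables equal to $0$. If there is no such vertex, let $U$ be a minimal set containing a neighbour of every vertex of $I$. Then $|U|\geq 4$. By minimality, each $u\in U$ has a neighbour $v_u\in I$ that is adjacent to no other vertex of $U$. Put four vertices $u\in U$ equal to $1$, leave the four $v_u$ free, and put the remaining variables equal to $0$.

In each case $F$ specializes to $c+y_1^2+\cdots+y_4^2$ with $0\leq c\leq 10$. Thus $F$ represents every $n\geq 10$.

Suppose now that there is a clique of the stated size. Let $z\in\cY_0$, and write $z=F(x)$. We may assume that every nonzero variable occurs in a nonzero monomial. The set $A$ of nonzero variables then has at most $2B$ elements, and $x_v^2\leq B$ for each $v\in A$.

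Keep these values on $A$. For a vertex $y$ of the clique outside $A$, the coefficient of $y^2$ in the resulting polynomial is an integer between $0$ and $2B^2+1$. Hence $48$ such vertices have the same coefficient $\lambda$. Putting all other variables outside $A$ equal to $0$, we obtain $z+G_\lambda$.

Applying Lemma \ref{clique} once would give the class $z+3$ modulo $6$. To reach the class of $z$ we use the same argument with a shift. Put one of the variables $y_i$ equal to $3$, and another equal to $3$ or $0$. On the remaining variables the polynomial has the same shape, with $\lambda$ replaced by $\lambda+18$ or $\lambda+9$, and with the constant $z$ increased by $18\lambda+81$ or $9\lambda$. We take the first choice, for which the increase is $3$ modulo $6$.

This uses $50$ vertices with a common coefficient, so we enlarge $R$ to guarantee a clique of size $2B+50(2B^2+2)$. Then $F$ specializes to
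$$
z+18\lambda+81+G_{\lambda+18}.
$$
By Lemma \ref{clique}, this represents every large $n\equiv z\pmod 6$. Since $z$ and $\lambda$ are bounded in terms of $B$, the claim follows.

Up to renaming, there are finitely many forms in fewer than $R$ variables. For each one that misses an element of $\cZ$, choose such an element. These elements, together with $\cY_0$ and $\cZ\cap[1,N]$, make up the required set $\cY$.
\end{proof}

\section{Cross Terms}\label{seccross}
\noindent
Adding two forms in disjoint variables produces all sums of their values. We want to obtain only the union of the two value sets, at least up to a given bound. In the construction of Bosma and Kane \cite{BK}, unwanted values are made large by large coefficients. Here they will be made large by a large number of cross terms.

\begin{lemma}\label{union}
Let $F_1,\dots,F_m$ be forms and let $N$ be a positive integer. There is a form $F$ such that
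$$
\bigcup_i V(F_i)\subseteq V(F)\qquad\text{and}\qquad V(F)\cap[0,N]\subseteq\bigcup_i V(F_i).
$$
If each $F_i$ is homogeneous, then $F$ can be taken homogeneous.
\end{lemma}
\begin{proof}
We may assume that the $F_i$ share no variables. In the general case put $K=N+2$, and put $t_i=K$ for all $i$. In the homogeneous case let $d_i$ be the number of variables in each monomial of $F_i$, and put $K=(N+2)d_1\cdots d_m$ and $t_i=K/d_i$. In both cases $N+2\leq t_i\leq K$.

Replace each variable of $F_i$ by a product of $t_i$ new variables, and call the set of these a {\it block}. We obtain a form $\widetilde F_i$, in a set of variables $W_i$, with $V(\widetilde F_i)=V(F_i)$. Each monomial of $\widetilde F_i$ is a union of blocks. It has at least $K$ variables, and exactly $K$ in the homogeneous case.

Call a subset $A$ of $\bigcup W_i$ {\it mixed} if $|A|=K$, if $A$ contains no block, and if $A$ meets at least two of the $W_i$. Define
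$$
F=\sum_{i=1}^m\widetilde F_i+\sum_{A\text{ mixed}}\ \prod_{v\in A}x_v^2 .
$$
The monomials are distinct, so $F$ is a form, and it is homogeneous when required. Putting the variables outside $W_i$ equal to $0$ shows that $V(F_i)\subseteq V(F)$.

Now suppose that $F(x)\leq N$, and let $T$ be the set of nonzero variables. Then $T$ contains at most $N$ monomials of $F$. We distinguish three cases.

\smallskip
{\it Case 1: $T$ properly contains a mixed set $A$.} Choose $z\in T\setminus A$ and put $A'=A\cup\{z\}$. Any block inside $A'$ contains $z$, so there is at most one. If there is one, then deleting any of its elements from $A'$ leaves a mixed set, because blocks have more than one element.

If there is none, then $A'\setminus\{w\}$ is mixed unless it lies in a single $W_i$. This happens for at most one $w\in A'$, since two such sets would intersect and have union $A'$.

Either way $T$ contains more than $N$ mixed sets. So this case does not occur.

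\smallskip
{\it Case 2: $T$ is mixed.} Then $T$ contains no block, so $T$ is the only monomial inside $T$. Hence $F(x)$ is a square, and lies in $V(F_1)$.

\smallskip
{\it Case 3: $T$ contains no mixed set.} Suppose that $T$ contains monomials of both $\widetilde F_i$ and $\widetilde F_j$, with $i\neq j$. Delete one variable from each block of these two monomials. At least $K/2$ variables of each remain. Among the remaining variables we can choose $K$ that meet both $W_i$ and $W_j$, and they form a mixed set. This is a contradiction. Hence all nonzero monomials belong to a single $\widetilde F_i$, and $F(x)\in V(F_i)$.
\end{proof}

\noindent
We also need a form that supplies the large integers.
\begin{lemma}\label{top}
For each $n\geq 1$ there is a homogeneous form $U_n$ whose values are exactly the squares and the integers greater than $n$.
\end{lemma}
\begin{proof}
Take variables $x_1,\dots,x_{n+5}$ and $y_1,\dots,y_4$. Put $P_i=\prod_{l\neq i}x_l$, and consider
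$$
\sum_{i=1}^4(P_iy_i)^2+\sum_{i=5}^{n+5}P_i^2 .
$$
If some $x_l$ vanishes, then at most one term survives and the value is a square. Otherwise the value is at least $n+1$. When all $x_l$ equal $1$ we obtain $n+1+\sum y_i^2$, which represents every integer greater than $n$.

Finally, replace each of $x_1,\dots,x_4$ by a product of two new variables. The values do not change, and every monomial now has $n+8$ variables.
\end{proof}

\section{Critical Integers}\label{seccrit}
\noindent
The two lemmas let us decide whether $n$ is critical by treating the smaller integers one at a time.

\begin{proposition}\label{crit}
An integer $n\geq 2$ lies in $\cC$ if and only if, for each $1\leq j<n$, some form represents $j$ but not $n$. A set is a criterion set if and only if it contains $\cC$. Both statements remain true for homogeneous forms, with $\cC_h$ in place of $\cC$.
\end{proposition}
\begin{proof}
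A form that misses only $n$ serves for every $j$. Conversely, suppose that $F_j$ represents $j$ but not $n$, for $1\leq j<n$. Since $F_1$ misses $n$, the integer $n$ is not a square. Apply Lemma \ref{union} to $F_1,\dots,F_{n-1},U_n$ with $N=n$. The resulting form misses exactly $n$.

Every criterion set clearly contains $\cC$. On the other hand, let $F$ be a form that is not universal, and let $n$ be the least positive integer that it misses. Then $n\geq 2$, and $n\in\cC$ by the first statement. So $\cC$ is a criterion set, as is every set containing it.

The same arguments apply to homogeneous forms, by the corresponding parts of Lemmas \ref{union} and \ref{top}.
\end{proof}

\noindent
It remains to show that almost every $n$ can be separated in this way from {\it all} smaller integers. The precise statement is as follows.

\begin{theorem}\label{count}
Let $\epsilon>0$. For every $X\geq 1$ there is a set $\cE$ of $O_\epsilon(X^{2/3+\epsilon})$ integers with the following property. If $4\leq j<n\leq X$ and $n\notin\cE$, then some homogeneous form represents $j$ but not $n$.
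\end{theorem}

\noindent
The proof uses the homogeneous forms
$$
S_j=\sum_{i=1}^j\ \prod_{l\neq i}x_l^2\qquad(j\geq 2),
$$
for which $S_j(1,\dots,1)=j$. For $j\geq 3$ their values are sparse. In particular, Lemma \ref{sparse} below shows that $S_3$ represents $O_\epsilon(X^{3/4+\epsilon})$ integers up to $X$. We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is part of Proposition \ref{crit}. The form $x^2+(xy)^2+(xyz)^2$ represents $1$, $2$ and $3$. Each of its positive values up to $X$ is determined by a tuple of at most three positive integers with product at most $\sqrt X$. So it has $O_\epsilon(X^{1/2+\epsilon})$ such values. By Proposition \ref{crit}, every integer $2\leq n\leq X$ outside these values and outside $\cE$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Again the first assertion is part of Proposition \ref{crit}. We have $1\notin\cC_h$, and the form $x^2$ shows that $2\in\cC_h$.

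Suppose that a homogeneous form takes the value $2$ at some point. There two monomials equal $\pm1$ and all others vanish. These two monomials have the same size, so each has a variable that is not in the other. Varying only these two variables, we obtain every sum of two squares. Hence no sum of two squares greater than $2$ lies in $\cC_h$.

Now let $n\leq X$ lie outside $V(S_2)\cup V(S_3)\cup\cE$, and note that $S_2=x_1^2+x_2^2$. Use $S_2$ for $j=1,2$, use $S_3$ for $j=3$, and use Theorem \ref{count} for $j\geq 4$. Proposition \ref{crit} then gives $n\in\cC_h$.
\end{proof}

\begin{remark}
The bare absence of a finite criterion set can be seen more quickly. The form $\sum_{i=1}^k(x_1\cdots x_i)^2$ represents $1,\dots,k$, but only $O_{k,\epsilon}(X^{1/2+\epsilon})$ integers up to $X$.

Two finer questions remain open. No square is critical, so the exponent $2/3$ in Theorem \ref{main} cannot be lowered below $1/2$, but we do not know its best value. We also do not know whether Theorem \ref{quartic} holds with four replaced by a larger fixed degree.
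\end{remark}

Here is an outline of the proof of Theorem \ref{count}. For $j$ up to roughly $X^{1/3}$ we use $S_j$, and discard all of its values. For larger $j$ this would discard too much, since $S_j$ represents every integer $1+(j-1)x^2$. We therefore construct a second form $T_j$ that represents $j$. Apart from degenerate cases, the values of both $S_j$ and $T_j$ lie slightly below $j$ times a square. The deficits have different sizes, and this keeps the two value sets apart up to nearly $j^3$. So one of the two forms misses $n$.

\section{Proof}\label{secproof}
\noindent
We begin by counting the values of $S_j$. Put
$$
\theta_j=\frac{j}{2j-2}=\frac12+\frac1{2j-2}.
$$

\begin{lemma}\label{sparse}
Let $\delta>0$ and $j\geq 3$. The number of nonsquares $n\leq Y$ represented by $S_j$ is $O_\delta\big((Y/j)^{\theta_j+\delta}\big)$, uniformly in $j$ and $Y$.
\end{lemma}
\begin{proof}
If some $x_i$ vanishes, then $S_j(x)$ is a square. So let all $x_i$ be positive, and put $P=x_1\cdots x_j$. The inequality of arithmetic and geometric means gives
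\begin{equation}\label{amgm}
S_j(x)=P^2\sum_{i=1}^j x_i^{-2}\geq jP^{2-2/j}.
\end{equation}
Thus there are no such values if $Y<j$, and otherwise $P\leq W:=(Y/j)^{\theta_j}$.

By symmetry, $S_j(x)$ depends only on the multiset of those $x_i$ that exceed $1$. The number of multisets of integers $a\geq 2$ with product at most $W$ is at most
$$
W^{1+\delta}\prod_{a\geq 2}\left(1-a^{-1-\delta}\right)^{-1}\ll_\delta W^{1+\delta}.
$$
Since $\theta_j<1$, the lemma follows.
\end{proof}

\noindent
For the rest of the section $X$ is sufficiently large, and
$$
L=\log_2X,\qquad r=\lceil 2L\rceil,\qquad J=X^{1/3}L^2.
$$
In particular, we may assume that $r+1\leq 3L$, that $L^2>18$, and that $J$ exceeds both $6L^2$ and $r^2(r+1)^2$.

\begin{lemma}\label{second}
For every integer $j>J$ there is a homogeneous form $T_j$ that represents $j$ and has the following property. If a nonsquare $n$ with $j<n\leq X$ is represented by both $S_j$ and $T_j$, then $n$ is a square times a value of $S_r$ or of $S_{r+1}$.
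\end{lemma}
\begin{proof}
The integers $r^2$ and $(r+1)^2$ are coprime, and $j$ exceeds their product. So $j=\alpha r^2+\beta(r+1)^2$ with integers $\alpha,\beta\geq 0$. Let $\Gamma$ be the disjoint union of $\alpha$ copies of the complete bipartite graph $K_{r,r}$ and $\beta$ copies of $K_{r+1,r+1}$. It has $j$ edges, and each vertex has degree $r$ or $r+1$. Attach a variable $y_w$ to each vertex $w$, and define
$$
T_j=\sum_{uv\in E(\Gamma)}\ \prod_{w\notin\{u,v\}}y_w^2 .
$$
This is a homogeneous form, and $T_j(1,\dots,1)=j$.

Suppose that $n=S_j(x)=T_j(y)$, where all variables may be taken nonnegative. If $y_u=0$ for some $u$, then only the edges at $u$ contribute. Let $v_1,\dots,v_d$ be the neighbours of $u$. Then
$$
n=\Big(\prod_{w\notin\{u,v_1,\dots,v_d\}}y_w\Big)^2S_d(y_{v_1},\dots,y_{v_d}),\qquad d\in\{r,r+1\},
$$
as required. We now assume that all $y_w$ are positive, and derive a contradiction.

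Since $n$ is not a square, all $x_i$ are positive too. Put $P=\prod x_i$ and $Q=\prod y_w$. Then
\begin{equation}\label{equal}
n=P^2(j-\sigma)=Q^2(j-\tau),
\end{equation}
where
$$
\sigma=\sum_{i=1}^j\left(1-x_i^{-2}\right),\qquad
\tau=\sum_{uv\in E(\Gamma)}\left(1-(y_uy_v)^{-2}\right).
$$

By \eqref{amgm} we have $P\leq X$. Hence at most $L$ of the $x_i$ exceed $1$, and
$$
0\leq\sigma\leq L.
$$

The graph $\Gamma$ has two disjoint edges. Each of the corresponding monomials is at most $\sqrt X$, and their product is divisible by $Q$. So $Q\leq X$, and at most $L$ of the $y_w$ exceed $1$. At least one does, because $n>j$. An edge contributes between $3/4$ and $1$ to $\tau$ if it meets such a vertex, and contributes $0$ otherwise. Therefore
$$
\tfrac32L\leq\tfrac34r\leq\tau\leq(r+1)L\leq 3L^2\leq\tfrac12 j.
$$

In particular $\tau>\sigma$, so \eqref{equal} forces $Q\geq P+1$. It follows that
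$$
1+\frac2P\leq\frac{Q^2}{P^2}=\frac{j-\sigma}{j-\tau}\leq 1+\frac{\tau}{j-\tau}\leq 1+\frac{2\tau}{j}.
$$
Hence $P\geq j/\tau\geq j/(3L^2)$. But then
$$
n=P^2(j-\sigma)\geq\frac{j^3}{18L^4}>\frac{XL^2}{18}>X,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We may assume that $X$ is large in terms of $\epsilon$. Let $\cE$ consist of the positive integers up to $X$ of the following three kinds:
\begin{enumerate}
\item the squares;
\item the values of $S_j$ with $4\leq j\leq J$;
\item the products of a square and a value of $S_r$ or $S_{r+1}$.
\end{enumerate}

Let $4\leq j<n\leq X$ with $n\notin\cE$. If $j\leq J$, then $S_j$ represents $j$ but not $n$. If $j>J$, then $S_j$ and $T_j$ both represent $j$, and by Lemma \ref{second} at least one of them misses $n$.

It remains to bound $|\cE|$. Put $\delta=\epsilon/3$, and choose $j_0=j_0(\delta)\geq 4$ such that $\theta_j\leq\frac12+\delta$ for $j\geq j_0$. There are at most $\sqrt X$ squares.

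For $j\geq 4$ we have $\theta_j\leq 2/3$. So by Lemma \ref{sparse}, the number of nonsquares of the second kind is
$$
\ll_\delta j_0X^{2/3+\delta}+X^{1/2+2\delta}\sum_{j\leq J}j^{-1/2}\ll_\delta X^{2/3+2\delta}L.
$$

Since $X$ is large, $r\geq j_0$. The same lemma shows that the number of nonsquares of the third kind is
$$
\ll_\delta\sum_{a\geq 1}\left(X/a^2\right)^{1/2+2\delta}\ll_\delta X^{1/2+2\delta}.
$$
Altogether $|\cE|\ll_\epsilon X^{2/3+\epsilon}$.
\end{proof}

\end{document}
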